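\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{AlphTheorem}{Theorem}
\renewcommand{\theAlphTheorem}{\Alph{AlphTheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{situation}[equation]{Situation}
\newtheorem{example}[equation]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\sys}{\ensuremath{(\star)}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Ann}{Ann}

\title{On linear systems with repeated columns:\\ avoiding one equation at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

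\begin{document}
\maketitle

\begin{abstract}
Van Dobben de Bruyn and Gijswijt proved, for a large class of balanced linear
systems with repeated columns, that a subset of $\F_q^n$ with no non-degenerate
solution has exponentially small density. We give one short proof of their three
main theorems. An averaging argument shows that the unwanted linear relations
can be treated separately, each by a different solution. A single relation is
then avoided either by one application of the Ellenberg--Gijswijt theorem or by
one application of the pigeonhole principle. A separate, self-contained argument
recovers the exponential bases given by the original proofs.
\end{abstract}

\section{Introduction}
\subsection{Background and prior results}

The solution of the cap set problem by Ellenberg and Gijswijt, based on the
method of Croot, Lev and Pach \cite{CLP}, applies to every translation-invariant
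equation in three variables. For a prime power $q$, put
\[ \Gamma_q := \min_{0<\xi<1} \frac{1+\xi+\cdots+\xi^{q-1}}{\xi^{(q-1)/3}} < q. \]

\begin{theorem}[{\cite[Theorem 4]{EG}}]\label{thm:EG}
Let $\lambda_1,\lambda_2,\lambda_3\in\F_q\setminus\{0\}$ have sum zero. If
$S\subseteq\F_q^n$ and $|S|>3\Gamma_q^n$, then there are $y_1,y_2,y_3\in S$, not
all equal, with $\lambda_1y_1+\lambda_2y_2+\lambda_3y_3=0$.
\end{theorem}

We are concerned with extensions of this result to systems
\[ a_{i1}x_1+\cdots+a_{ik}x_k=0\qquad(i=1,\ldots,m), \tag*{\sys} \]
where $A=(a_{ij})\in\F_q^{m\times k}$ is fixed and $x_1,\ldots,x_k\in\F_q^n$.
A vector in $\F_q^k$ is \emph{balanced} if its entries add up to zero, and we
always assume that the rows of $A$ are balanced. For $b\in\F_q^k$ and
$x\in(\F_q^n)^k$, write $b\cdot x:=b_1x_1+\cdots+b_kx_k$ and
\[ \Ann(x):=\{b\in\F_q^k \mid b\text{ is balanced and }b\cdot x=0\}. \]
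Let $R$ denote the row space of $A$. Thus $x$ solves \sys{} if and only if
$R\subseteq\Ann(x)$.

We use the phrase `every \emph{large} set has property $\mathcal P$' to mean
that there are constants $\beta,\delta>0$ such that, for all $n\geq0$, every
$S\subseteq\F_q^n$ of density $|S|/q^n\geq\beta q^{-\delta n}$ has property
$\mathcal P$. Equivalently, $|S|\geq\beta\gamma^n$ suffices, for some constants
$\beta,\gamma>0$ with $\gamma<q$.

\begin{definition}[\cite{MT-shape,DG}]
A solution $x$ of \sys{} is \emph{generic} if $\Ann(x)=R$. The system is:
\begin{enumerate}[label=(\alph*)]
\item \emph{moderate} if every large set contains a solution with pairwise
distinct entries;
\item \emph{temperate} if every large set contains a generic solution.
\end{enumerate}
\end{definition}

Mimura and Tokushige \cite{MT-star,MT-shape,MT-II} established moderateness for
a number of particular systems, and Sauermann \cite{Sauermann} did so when
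$k\geq3m$ and no $m\times m$ minor of $A$ vanishes. Van Dobben de Bruyn and
Gijswijt \cite{DG} treated systems with many proportional columns. They collect
long lists of disjoint solutions and recombine them using the bound on
tricoloured sum-free sets. Moderateness is then proved by induction on the
number of distinct entries, and temperateness by a second induction, which needs
a many-solutions version of the recombination step.

Later, Gijswijt \cite{Gijswijt} proved the more general theorem that all
\emph{tame} systems are temperate. These are the systems for which any $m'\geq1$
independent implied equations involve at least $2m'+1$ variables. His proof uses
the matroid union theorem, supersaturation by subspace sampling, and a rank
estimate for a randomly weighted matrix. For the current state of the subject,
see \cite[\S1.2]{FY-generic}.

\subsection{Main results of this paper}

We reprove Theorems A, B and C of \cite{DG}, with their hypotheses and
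conclusions unchanged. (We do not reprove the theorem on tame systems.)

Suppose that $A$ has no zero column. Grouping together the indices of
proportional columns partitions $[k]$ into \emph{column classes}. A class
\emph{sums to zero} if the sum of its columns is $0$. An equation
\emph{preserves the column classes} if adding it to \sys{} leaves this partition
as it is. The system is \emph{reducible} if $[k]$ can be split into two
non-empty parts so that $R$ is spanned by vectors that are each supported in one
part, and \emph{irreducible} otherwise.

\begin{situation}\label{sit}
The system \sys{} is balanced and irreducible, and $A$ has rank $m$ and no zero
column. There are $\ell$ column classes, of which at most one is a singleton.
\end{situation}

\begin{AlphTheorem}\label{thm:A}
In Situation~\ref{sit}, each of the following implies that \sys{} is moderate:
\begin{enumerate}[label=\textup{(\roman*)}]
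\item no column class with exactly two elements sums to zero;
\item $k\geq3$ and all column classes sum to zero.
\end{enumerate}
\end{AlphTheorem}

\begin{AlphTheorem}\label{thm:B}
In Situation~\ref{sit}, each of the following implies that \sys{} is temperate:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\ell=m+1$;
\item all column classes sum to zero.
\end{enumerate}
\end{AlphTheorem}

\begin{AlphTheorem}\label{thm:C}
In Situation~\ref{sit}, every large set contains a solution $x$ of \sys{} such
that all elements of $\Ann(x)$ preserve the column classes and
$\dim\aff(x_1,\ldots,x_k)\geq\min(k-\ell,k-2)$.
\end{AlphTheorem}

\subsection{Overview of the main ideas and organization}

\paragraph{Main ideas.}
Each theorem asks for a solution that violates every equation on a finite list.
We observe that it is enough to violate the equations one at a time
(Lemma~\ref{lem:union}), because solutions found in different blocks of
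coordinates can be concatenated. To violate just one equation, a very degenerate
solution will do. If the equation does not preserve the column classes, we use a
solution made of at most three collinear points, which Theorem~\ref{thm:EG}
provides. The other equations that we need to violate are handled by the
pigeonhole principle. No outside result other than Theorem~\ref{thm:EG} is used.

The averaging in Lemma~\ref{lem:union} is a standard device. It is how one
deduces the multidimensional density Hales--Jewett theorem from the
one-dimensional case (see \cite{Polymath}). Related product arguments give
affine subspaces over $\F_2$ and $\F_3$ in the work of Bonin and Qin \cite{BQ},
Fox and Pham \cite{FP} and Gijswijt \cite[Theorem B]{Gijswijt}, and products of
general configurations in the work of Frederickson and Yepremyan
\cite[Lemma 4.1]{FY-Ramsey}. Our contribution is to notice that, over any finite
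field, this device can replace all the recombination arguments of \cite{DG}.

\paragraph{The constants.}
Theorems~\ref{thm:A}--\ref{thm:C} do not specify the base $\gamma$, and
Lemma~\ref{lem:union} leads to a larger one than the proofs in \cite{DG}. For
readers interested in its value, we give a second short argument that recovers
the original bases.

\paragraph{Organization of the paper.}
The complete proof of Theorems~\ref{thm:A}--\ref{thm:C} is in
\S\ref{sec:prelim}--\ref{sec:proof}. The constants are treated in
\S\ref{sec:constants}, and \S\ref{sec:examples} contains examples.

\section{Preliminaries on avoidable equations}\label{sec:prelim}

In this section, \sys{} is any balanced system.

\begin{definition}
Let $B\subseteq\F_q^k$ be a set of balanced vectors. A solution $x$ of \sys{}
\emph{avoids} $B$ if $b\cdot x\neq0$ for all $b\in B$. We call $B$
\emph{avoidable} if every large set contains a solution that avoids $B$, and we
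call a vector $b$ avoidable if $\{b\}$ is.
\end{definition}

The empty set is avoidable, since constant tuples are solutions.

\begin{lemma}[`One equation at a time']\label{lem:union}
If $B_1$ and $B_2$ are avoidable, then so is $B_1\cup B_2$. Hence every set of
avoidable vectors is avoidable.
\end{lemma}
\begin{proof}
Choose constants $\beta,\delta$ that work for both $B_1$ and $B_2$, and put
\[ \varepsilon:=\frac{\delta}{k+2\delta},\qquad r:=\lfloor\varepsilon n\rfloor,
\qquad \alpha:=\beta q^{-\delta r}. \]
Since $2\alpha\leq2\beta q^{\delta}\cdot q^{-\delta\varepsilon n}$, it suffices
to treat a set $S\subseteq\F_q^r\times\F_q^{n-r}$ of density at least $2\alpha$.

For $v\in\F_q^{n-r}$, consider the fibre $S_v:=\{u\in\F_q^r\mid(u,v)\in S\}$.
The fibres of density below $\alpha$ contribute at most $\alpha$ to the density
of $S$, so a proportion at least $\alpha$ of the fibres have density at least
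$\alpha$. Each of these contains a solution that avoids $B_1$. There are only
$q^{kr}$ tuples in $(\F_q^r)^k$, so for one such solution $y$ the set
$Z:=\{v\mid y_1,\ldots,y_k\in S_v\}$ has density at least
\[ \alpha q^{-kr}=\beta q^{-(k+\delta)r}\geq\beta q^{-\delta(n-r)}. \]
Therefore $Z$ contains a solution $z$ that avoids $B_2$. The points
$x_j:=(y_j,z_j)$ lie in $S$, and $b\cdot x=(b\cdot y,\,b\cdot z)$ for all
$b\in\F_q^k$. So $x$ is a solution that avoids $B_1\cup B_2$.
\end{proof}

\begin{lemma}\label{lem:three}
Suppose that $u\in\ker A\subseteq\F_q^k$ has at most three different entries.
Then every balanced $b$ with $b\cdot u\neq0$ is avoidable.
\end{lemma}
\begin{proof}
Let $P\subseteq\F_q$ be the set of entries of $u$. Every large set $S$ contains
a set $\{z+pd\mid p\in P\}$ with $d\neq0$. For $|P|\leq2$ this only requires
$|S|\geq2$. For $P=\{p_1,p_2,p_3\}$ it is Theorem~\ref{thm:EG} for the equation
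\[ (p_2-p_3)y_1+(p_3-p_1)y_2+(p_1-p_2)y_3=0, \]
whose solutions are exactly the triples $y_i=z+p_id$. Now put
$x_j:=z+u_jd\in S$. For every balanced $a$ we have $a\cdot x=(a\cdot u)d$, so
$x$ is a solution and $b\cdot x\neq0$.
\end{proof}

\section{Proof of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}}
\label{sec:proof}

Let \sys{} be as in Situation~\ref{sit}, with column classes
$C_1,\ldots,C_\ell$. Number the variables so that $t\in C_t$ for all
$t\in[\ell]$. For $j\in C_t$, let $c_j\neq0$ be such that column $j$ is $c_j$
times column $t$; in particular $c_t=1$. With $e_1,\ldots,e_k$ the standard
basis of $\F_q^k$, define
\[ w_t:=\sum_{j\in C_t}c_je_j,\qquad
W:=\spn(w_1,\ldots,w_\ell)=\{b\mid b_j=c_jb_t\text{ whenever }j\in C_t\}. \]
Then $W$ is the space of equations that preserve the column classes. It has
dimension $\ell$ and contains $R$. The class $C_t$ sums to zero if and only if
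$w_t$ is balanced.

\begin{proposition}\label{prop:key}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every large set contains a solution $x$ with $\Ann(x)\subseteq W$.
\item If all column classes sum to zero, then every large set contains a
solution $x$ with $\Ann(x)=R$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $b\notin W$ be balanced, say $b_j\neq c_jb_t$ with $j\in C_t$. The
vector $u:=e_j-c_je_t$ lies in $\ker A$, has entries in $\{0,1,-c_j\}$, and
satisfies $b\cdot u\neq0$. So $b$ is avoidable by Lemma~\ref{lem:three}, and
(a) follows from Lemma~\ref{lem:union}.

(b) By (a) and Lemma~\ref{lem:union}, it remains to show that each
$b\in W\setminus R$ is avoidable. We use a substitution from \cite{DG}. Given
$y,z\in S^\ell$, define $x=x(y,z)\in S^k$ by $x_t:=y_t$ and $x_j:=z_t$ for
$j\in C_t\setminus\{t\}$. As $w_t$ is balanced, we have $w_t\cdot x=y_t-z_t$,
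and so
\begin{equation}\label{eq:diff}
a\cdot x=\sum_{t=1}^\ell a_t(y_t-z_t)\qquad\text{for all }a\in W.
\end{equation}
Since $b\notin R$, there is a $u\in\ker A$ with $b\cdot u\neq0$. Since $b\in W$,
the scalars $w_t\cdot u$ are not all zero. Hence the subspace
\[ \big\{\big((w_1\cdot u)d,\ldots,(w_\ell\cdot u)d\big)\mid d\in\F_q^n\big\} \]
has $q^{(\ell-1)n}$ cosets in $(\F_q^n)^\ell$. If $|S|>q^{(1-1/\ell)n}$, then
two distinct tuples $y,z\in S^\ell$ lie in the same coset, so there is a
$d\neq0$ with $y_t-z_t=(w_t\cdot u)d$ for all $t$. Now \eqref{eq:diff} gives
$a\cdot x=(a\cdot u)d$ for all $a\in W$. Thus $x$ is a solution and
$b\cdot x\neq0$.
\end{proof}

The rest is linear algebra. If some class does not sum to zero, then the
balanced vectors in $W$ form a proper subspace of $W$, so the solution from
Proposition~\ref{prop:key}(a) satisfies
\begin{equation}\label{eq:dim}
\dim\Ann(x)\leq\ell-1.
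\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $x$ from Proposition~\ref{prop:key}, using (a) in case (i) and (b) in case
(ii). Suppose that $x_i=x_j$ with $i\neq j$. Then
$e_i-e_j\in\Ann(x)\subseteq W$, so $\{i,j\}$ is a union of classes. At most one
class is a singleton, so $\{i,j\}$ is a class $C_t$, and $w_t=\pm(e_i-e_j)$.
This class sums to zero, which is impossible in case (i). In case (ii) we have
$w_t\in\Ann(x)=R$. Then $R$ is spanned by $w_t$ and the vectors $a-a_tw_t$
($a\in R$), and the latter vanish on $C_t$. As $k\geq3$, this contradicts
irreducibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If all classes sum to zero, apply Proposition~\ref{prop:key}(b). Otherwise
$\ell=m+1$, so \eqref{eq:dim} gives $\dim\Ann(x)\leq m=\dim R$, and $x$ is
generic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Rank--nullity for the map $b\mapsto b\cdot x$ on balanced vectors gives
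$\dim\aff(x_1,\ldots,x_k)=k-1-\dim\Ann(x)$. If some class does not sum to zero,
we are done by Proposition~\ref{prop:key}(a) and \eqref{eq:dim}. Otherwise take
$x$ from Proposition~\ref{prop:key}(b), so that $\Ann(x)=R\subseteq W$. Either
$\dim R\leq\ell-1$, or $R=W$, in which case irreducibility forces
$\dim R=\ell=1$. In both cases the required bound follows.
\end{proof}

\section{Recovering the constants}\label{sec:constants}

This section is not needed for Theorems~\ref{thm:A}--\ref{thm:C} as stated. We
keep the notation of \S\ref{sec:proof} and prove the following explicit form of
Proposition~\ref{prop:key}.

\begin{proposition}\label{prop:explicit}
In Proposition~\ref{prop:key}, it suffices that $|S|>2q^k\Gamma_q^n$ for
\textup{(a)}, and that $|S|\geq2q^k\Gamma_q^n+q^{1+(1-1/\ell)n}$ for
\textup{(b)}.
\end{proposition}

The deductions in \S\ref{sec:proof} then give $\gamma=\Gamma_q$ in
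Theorem~\ref{thm:A}(i), and also in Theorems~\ref{thm:B} and~\ref{thm:C} if some
class does not sum to zero. In the remaining cases they give
$\gamma=\max(\Gamma_q,q^{1-1/\ell})$. In each case this is at most the base
produced by the corresponding proof in \cite{DG}.

The idea is to pass once to a subset in which \emph{every} sum has many
representations. The degree argument below is that of \cite{CLP,EG}, in a dual
form close to Petrov's \cite{Petrov}. See also Ellenberg's covering theorem for
sumsets \cite{Ellenberg}.

\begin{lemma}\label{lem:core}
Let $N\geq1$. Every $S\subseteq\F_q^n$ has a subset $T$ with
$|S\setminus T|\leq2qN\Gamma_q^n$ such that, for all
$\lambda\in\F_q\setminus\{0\}$, each element of $T+\lambda T$ has more than $N$
representations $x+\lambda y$ with $(x,y)\in T^2$.
\end{lemma}
\begin{proof}
For $x\in\F_q^n$, let $\phi(x)\in\F_q^M$ list the values at $x$ of the $M$
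monomials with all exponents at most $q-1$ and degree at most $(q-1)n/3$. For
$0<\xi<1$ we have $M\xi^{(q-1)n/3}\leq(1+\xi+\cdots+\xi^{q-1})^n$, so
$M\leq\Gamma_q^n$. Write $\rho(X):=\dim\spn\phi(X)$ and
$Z_\lambda(X):=\F_q^n\setminus(X+\lambda X)$.

Start with $T=S$. As long as some $z_0=x_0+\lambda y_0$ with $x_0,y_0\in T$ has
at most $N$ representations, delete the at most $2N$ points that occur in them,
and continue with the remaining set $T'$. We claim that each step decreases the
integer
\[ \rho(T)-\sum_{\mu\neq0}\rho(Z_\mu(T))\in[-(q-1)M,\,M]. \]
Then there are at most $qM$ steps, and the lemma follows.

In each step $T$ shrinks and the sets $Z_\mu(T)$ can only grow, and $z_0$ enters
$Z_\lambda(T)$. So if the claim fails, then
$\phi(x_0),\phi(y_0)\in\spn\phi(T')$ and $\phi(z_0)\in\spn\phi(Z_\lambda(T))$.
These dependencies give functions $f,g,h\colon\F_q^n\to\F_q$, supported in
$T'\cup\{x_0\}$, $T'\cup\{y_0\}$ and $Z_\lambda(T)\cup\{z_0\}$ respectively,
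with $f(x_0)=g(y_0)=h(z_0)=1$ and $\sum f\phi=\sum g\phi=\sum h\phi=0$. Consider
\[ \sum_{x+\lambda y=z}f(x)g(y)h(z)
=\sum_{x,y,z}f(x)g(y)h(z)\prod_{i=1}^n\big(1-(x+\lambda y-z)_i^{q-1}\big). \]
Each monomial of the product has degree at most $(q-1)n/3$ in one of $x,y,z$, so
the right side is $0$. A non-zero term on the left has $z\in T+\lambda T$, hence
$z=z_0$, hence $x,y\notin T'$, hence $(x,y)=(x_0,y_0)$. So the left side is $1$,
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
Take $T$ from Lemma~\ref{lem:core} with $N=q^{k-1}$, and let $x\in T^k$ be a
solution. As in \cite{DG}, we change two entries at a time. For
$j=\ell+1,\ldots,k$ in turn, with $j\in C_t$, replace $(x_t,x_j)$ by a pair in
$T^2$ with the same value of $x_t+c_jx_j$, such that the new $x_j$ lies outside
\[ \spn(w_1\cdot x,\ldots,w_\ell\cdot x,\,x_{\ell+1},\ldots,x_{j-1}). \]
This is possible because the span has at most $N$ elements and different
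representations have different second entries. The vectors $w_t\cdot x$ never
change, so the final tuple $x'$ is a solution. Its entries
$x'_{\ell+1},\ldots,x'_k$ are linearly independent modulo the span of these
vectors. Since $w_1,\ldots,w_\ell,e_{\ell+1},\ldots,e_k$ is a basis of $\F_q^k$,
it follows that
\[ \Ann(x')=\Ann(x)\cap W. \]

For (a), the set $T$ is non-empty, and we start from a constant solution.

For (b), we have $|T|\geq q^{1+(1-1/\ell)n}$, and we find the starting solution
by the counting argument of \cite[Lemma 4.1]{DG}. Let $A'$ consist of the first
$\ell$ columns of $A$. Some fibre $F$ of the map $T^\ell\to(\F_q^n)^m$,
$y\mapsto A'y$, has size at least $q^{\ell+(\ell-m-1)n}$. Fix $z\in F$. For each
of the fewer than $q^\ell$ vectors $b\in W\setminus R$, the vector
$(b_1,\ldots,b_\ell)$ is independent of the rows of $A'$, so at most
$q^{(\ell-m-1)n}$ tuples $y\in F$ satisfy $\sum_tb_t(y_t-z_t)=0$. Choose
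$y\in F$ satisfying none of these equations. By \eqref{eq:diff}, $x=x(y,z)$ is a
solution with $\Ann(x)\cap W=R$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

Repeated columns play no role in \S\ref{sec:prelim}, so we also obtain a
criterion for arbitrary balanced systems.

\begin{corollary}\label{cor:three}
If \sys{} is balanced and $\ker A$ is spanned by vectors with at most three
different entries, then \sys{} is temperate.
\end{corollary}
\begin{proof}
Every balanced $b\notin R$ has $b\cdot u\neq0$ for one of the spanning vectors
$u$. Apply Lemmas~\ref{lem:three} and~\ref{lem:union}.
\end{proof}

For $q\leq3$ the condition on $\ker A$ always holds, which recovers
\cite[Theorem B]{Gijswijt}. The corollary also handles the two examples in
\cite[\S7.2]{DG} to which Theorem~\ref{thm:B} does not apply. Both are known to
be temperate by \cite{Gijswijt}. Let $q$ be odd.

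\begin{example}
The `W shape' of \cite{MT-shape} is the system $x_1-x_2-x_3+x_4=0$,
$x_1-2x_3+x_5=0$. Its kernel is spanned by $(1,1,1,1,1)$, $(0,1,0,1,0)$ and
$(0,0,1,1,2)$, so it is temperate.
\end{example}

\begin{example}
The system $(S_3^-)$ of \cite{MT-II} has coefficient matrix
\[ \begin{pmatrix}
1&1&1&1&-4&0&0&0&0&0\\
1&1&0&0&0&1&1&-4&0&0\\
1&1&0&0&0&1&0&0&1&-4
\end{pmatrix}. \]
A basis of its kernel consists of the all-ones vector, $e_6-e_7-e_9$, $e_1-e_2$,
$e_3-e_4$, $4e_3+e_5$, $4e_7+e_8$ and $4e_9+e_{10}$. So this system is temperate
as well.
\end{example}

\end{document}
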